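\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\overrightarrow{E}}
\newcommand{\one}{\mathbf{1}}

\title{The mixing time of random lifts, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a bounded number of steps, the mixing time of the random walk on a random $n$-lift of a finite weighted graph. With high probability, and from every starting point, it equals
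\[
\frac{\log n}{h}+\frac{\sigma\,\Phi^{-1}(\varepsilon)}{h^{3/2}}\sqrt{\log n}-\frac{\kappa}{2h}\log\log n+O(1).
\]
Here $\Phi$ is the Gaussian tail function, $h$ and $\sigma$ are constants of the universal cover, and $\kappa\in\{0,1\}$ records whether the walk can wait or backtrack. The walk need not be lazy or reversible, and no $n$-lift mixes faster by more than $O(1)$ steps. This proves the Gaussian profile conjectured by Conchon-Kerjan, with an error $O(1/\sqrt{\log n})$. It also sharpens the theorem of Lubetzky and Sly on random regular graphs.
\end{abstract}

\section{Introduction}

\subsection{Cutoff and its profile}
Let $P$ be a transition matrix on a finite set, with invariant distribution $\pi$. The \textbf{distance to equilibrium} and the \textbf{$\varepsilon$-mixing time} from a state $x$ are
\[
d_x(t):=\Vert P^t(x,\cdot)-\pi\Vert_{TV},\qquad t_x(\varepsilon):=\inf\{t\geq 0:\ d_x(t)\leq\varepsilon\}.
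\]
The function $d_x$ is non-increasing. A sequence of chains has a \textbf{cutoff} if the leading order of $\max_x t_x(\varepsilon)$ is the same for all $\varepsilon\in(0,1)$. One then asks for the length of the \textbf{window} in which $d_x$ falls from $1$ to $0$, and for the \textbf{profile} of this fall.

For sparse graphs, the reference result is that of Lubetzky and Sly \cite{LS}. They showed that the simple random walk (SRW) on the uniform $d$-regular graph $G_n(d)$ has a Gaussian profile, which gives its mixing time up to $o(\sqrt{\log n})$. The same profile was obtained for Ramanujan graphs by Lubetzky and Peres \cite{LP}, and recently for long-range expanders by Altschuler \cite{Alt}. These three proofs use the spherical symmetry of the regular tree to pass to the non-backtracking walk. Without this symmetry, Gaussian profiles are known for walks that do not backtrack, on the configuration model \cite{BHS} and on random digraphs \cite{BCS}. For walks that backtrack in an inhomogeneous graph, cutoff is known in many models (see for instance \cite{BLPS,HSS}). The usual argument ends with a spectral step whose duration is comparable to the whole window, so it does not give the profile.

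\subsection{Random walks on weighted graphs}
Let $\cG=(V,E)$ be a finite multigraph, possibly with loops. Each edge has two orientations $e$ and $e^{-1}$, and $\E$ is the set of all oriented edges. We are given \textbf{weights} $w:\E\to[0,1]$ that sum to $1$ over the oriented edges leaving any vertex, with $w(e)+w(e^{-1})>0$ for all $e$. An edge is \textbf{two-way} if both of its weights are positive, and \textbf{one-way} otherwise.

Fix a \textbf{holding probability} $\alpha\in[0,1)$. At each step, the \textbf{random walk} (RW) stays in place with probability $\alpha$, and follows an outgoing oriented edge $e$ with probability $(1-\alpha)w(e)$. We write $P_\cG$ for its transition matrix.

\subsection{Random lifts}
An \textbf{$n$-lift} $\cG_n$ of $\cG$ is specified by permutations $(\mathfrak s_e)_{e\in\E}$ of $[n]$ with $\mathfrak s_{e^{-1}}=\mathfrak s_e^{-1}$. Its vertex set is $V_n:=V\times[n]$. The vertex $(u,i)$ has \textbf{type} $u$, and the vertices of a given type form a \textbf{fibre}. For each $e$ from $u$ to $v$ and each $i$, there is an oriented edge of type $e$ and weight $w(e)$ from $(u,i)$ to $(v,\mathfrak s_e(i))$. The lift is \textbf{random} if the permutations attached to the different edges of $\cG$ are uniform and independent.

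Let $P_n$ be the transition matrix of the RW on $\cG_n$. If $\pi$ is invariant for $P_\cG$, then $\pi_n(u,i):=\pi(u)/n$ is invariant for $P_n$. From now on, $d_x$ and $t_x$ refer to $(P_n,\pi_n)$.

The work closest to ours is that of Conchon-Kerjan \cite{CK}. Its main theorem states that for a random lift and $\alpha>0$,
\begin{equation}\label{eq:CK}
\max_{x\in V_n}t_x(\varepsilon)=h^{-1}\log n+O_{\dP}\big(\sqrt{\log n}\big),
\end{equation}
where $h$ is the entropy of the universal cover. That paper also proves a Gaussian lower bound on the profile, conjectures that it is sharp, and asks whether \eqref{eq:CK} holds for $\alpha=0$ (we refer to the 2019 arXiv version). Bordenave and Lacoin \cite{BL} obtain the first-order term $h^{-1}\log n$ from a spectral criterion, which covers non-reversible walks on random lifts.

\subsection{Results}
We work under two assumptions:
\begin{enumerate}[label=\textbf{A.\arabic*}]
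\item\label{A1} $P_\cG$ is irreducible and aperiodic,
\item\label{A2} $|E|>|V|$, that is, $\cG$ has two independent cycles.
\end{enumerate}
Aperiodicity is automatic if $\alpha>0$, and is removed in Section \ref{sec:relax}. Assumption \ref{A2} is our form of the two-cycles property of \cite{CK}; a connected graph that violates it has at most one cycle.

Three constants enter the statement. The numbers $h>0$ and $\sigma\geq0$ are defined on the universal cover, in Theorem \ref{thm:BE} below. The third one is
\[
\kappa:=\begin{cases}1&\text{if $\alpha>0$ or $\cG$ has a two-way edge,}\\ 0&\text{otherwise.}\end{cases}
\]
We will see that $\sigma>0$ whenever $\kappa=1$. Put $\Phi(\lambda):=(2\pi)^{-1/2}\int_\lambda^\infty e^{-s^2/2}ds$ and
\[
t_n:=\frac{\log n}{h}-\frac{\kappa}{2h}\log\log n,\qquad \omega_n:=\frac{\sigma}{h^{3/2}}\sqrt{\log n}.
\]
As usual, w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

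\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A2}, and let $\cG_n$ be a random $n$-lift of $\cG$. There is a constant $C=C(\cG,\alpha)$ such that w.h.p., for all $x\in V_n$ and all integers $t\geq0$,
\begin{align}
\Big|d_x(t)-\Phi\Big(\frac{t-t_n}{\omega_n}\Big)\Big|&\leq\frac{C}{\sqrt{\log n}}&&\text{if }\sigma>0,\label{eq:profile}\\
1-Ce^{h(t-t_n)}\leq d_x(t)&\leq Ce^{-h(t-t_n)/2}+\frac{C}{\sqrt{\log n}}&&\text{if }\sigma=0.\label{eq:flat}
\end{align}
In both cases, for every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that w.h.p.,
\begin{equation}\label{eq:tmix}
\max_{x\in V_n}\left|t_x(\varepsilon)-\left(\frac{\log n}{h}+\frac{\sigma\,\Phi^{-1}(\varepsilon)}{h^{3/2}}\sqrt{\log n}-\frac{\kappa}{2h}\log\log n\right)\right|\leq C_\varepsilon .
\end{equation}
\end{theorem}

Thus the conjecture of \cite{CK} is true, and \eqref{eq:CK} holds without laziness. The lower bounds require no randomness.

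\begin{proposition}\label{prop:lower}
Assume \ref{A1} and \ref{A2}. For $n$ large enough, the lower bounds on $d_x(t)$ in \eqref{eq:profile} and \eqref{eq:flat} hold for every $n$-lift of $\cG$, every $x$ and every $t$. In particular, for fixed $\varepsilon$ and large $n$, every $n$-lift satisfies $\min_x t_x(\varepsilon)\geq t_n+\omega_n\Phi^{-1}(\varepsilon)-C_\varepsilon$.
\end{proposition}

So the worst starting point of a random lift is only a bounded number of steps behind the best starting point of the best lift.

\subsection{Examples}\label{sec:examples}
\textbf{Random regular graphs.} Let $\cG$ be a single vertex with $d/2\geq2$ loops, all weights being $1/d$, and let $\alpha=0$. The quantity $S_t$ of Theorem \ref{thm:BE} is then $\log(d-1)$ times the distance from the root of the SRW on the $d$-regular tree. Hence $\kappa=1$, $h=\frac{d-2}{d}\log(d-1)$ and $\sigma=\frac{2\sqrt{d-1}}{d}\log(d-1)$. In Section \ref{sec:relax}, we include odd degrees and pass to the uniform model.

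\begin{corollary}\label{cor:regular}
Fix $d\geq3$ and $\varepsilon\in(0,1)$. For the SRW on $G_n(d)$, w.h.p.\ and for all $x$,
\[
t_x(\varepsilon)=\frac{d}{d-2}\log_{d-1}n+\frac{2\sqrt{d(d-1)}}{(d-2)^{3/2}}\,\Phi^{-1}(\varepsilon)\sqrt{\log_{d-1}n}-\frac{d}{2(d-2)}\log_{d-1}\log n+O(1),
\]
where the $O(1)$ is bounded in terms of $d$ and $\varepsilon$.
\end{corollary}

The first two terms are those of \cite{LS}. To our knowledge, the third term and the bounded error are new.

\medskip\noindent
\textbf{Mixtures of random permutations.} Let $\cG$ be a single vertex with $k\geq2$ one-way loops, of weights $q_1,\dots,q_k$. If $\alpha=0$, then $h=-\sum q_i\log q_i$ and $\sigma^2=\sum q_i(\log q_i)^2-h^2$, and there is no $\log\log n$ term. If moreover the $q_i$ are equal, the window is bounded. Any $\alpha>0$ restores both the Gaussian window and the $\log\log n$ term.

\subsection{Tools and reasoning}\label{sec:tools}
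We write paths of $\cG$ as words in the alphabet $\E$. A path is \textbf{reduced} if no letter is followed by its inverse. The \textbf{universal cover} rooted at $u\in V$ is the tree $\cT_u$ whose vertices are the reduced paths starting at $u$, each being adjacent to its one-letter extensions. Its root is the empty path $\circ$. Its vertices and oriented edges carry \textbf{labels} in $V$ and $\E$, and the oriented edges inherit the weights of their labels. As an unrooted labelled tree it does not depend on $u$, and we often write $\cT$.

Let $(\cX_t)$ be the RW on $\cT_u$ started at $\circ$, and put $p_t(g):=\dP(\cX_t=g)$. The \textbf{Green distance} from $\circ$ to $g$ is
\[
S(g):=-\log\dP(\exists t\geq0:\ \cX_t=g)\in[0,\infty],\qquad\text{and we set } S_t:=S(\cX_t).
\]

\begin{theorem}[\textbf{Berry--Esseen bound on $\cT$}]\label{thm:BE}
There are $h>0$, $\sigma\geq0$ and $C<\infty$, independent of $u$, with the following properties.
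\begin{enumerate}[label=(\roman*)]
\item If $\sigma>0$, then $\big|\dP(S_t\leq b)-\Phi\big(\frac{ht-b}{\sigma\sqrt t}\big)\big|\leq C/\sqrt t$ for all $t\geq1$ and $b\in\dR$.
\item If $\sigma=0$, then $\kappa=0$, and a.s.\ $|S_t-ht|\leq C$ for all $t$.
\end{enumerate}
\end{theorem}

The $\log\log n$ term has a simple origin. If $\kappa=1$, the time at which the walk reaches a given typical vertex $g$ is spread over about $\sqrt t$ values. So $p_t(g)$ is of order $e^{-S(g)}/\sqrt t$, and it falls below $1/n$ as soon as $S(g)$ exceeds $\log n-\frac12\log t$. A similar term appears in Strassen's expansion for source coding \cite{Str}.

The lower bound follows by counting the vertices of $\cT$ below this threshold. For the upper bound we discard them, and show that the remaining mass is spread evenly by the random covering map $\cT\to\cG_n$. No spectral information on $\cG_n$ is used. There are three steps.
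\begin{enumerate}[label=\alph*)]
\item We bound the probability that two independent paths end at the same vertex of $\cG_n$, with the sharp constant in front of $1/n$. The bound holds conditionally on an arbitrary small subgraph.
\item Iterating a) controls a moment of order $\log^3n$ of an $L^2$ norm. This is enough for a union bound over the starting points.
\item We convert the $L^2$ estimate into total variation through a one-sided inequality, whose error is quadratic in the $L^2$ norm. Cauchy--Schwarz would only give an error $(\log n)^{-1/4}$ here.
\end{enumerate}
Several ingredients are borrowed. Revealing random permutations along a word goes back to Broder and Shamir \cite{BS}. Deducing uniformity from collision probabilities is the principle of the leftover hash lemma \cite{ILL}, and a truncated $L^2$ computation is central to the work of Hermon and Olesker-Taylor on random Cayley graphs \cite{HOT}. Bordenave, Caputo and Salez \cite{BCS} use many independent walks to obtain estimates that are uniform in the starting point. The scarcity of short cycles is exploited as in \cite{LS,Bor}. The main new point is the conditional estimate a), which loses no logarithmic factor.

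\subsection{Plan}
Section \ref{sec:basic} gathers the combinatorial facts that we need. Section \ref{sec:cover} deals with the universal cover and proves Theorem \ref{thm:BE}. Section \ref{sec:proofs} contains the proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:main}. Periodic base graphs and Corollary \ref{cor:regular} are treated in Section \ref{sec:relax}. An appendix gives a formula for $h$ and $\sigma$.

\section{Basic properties}\label{sec:basic}

\subsection{Notation}
Throughout, $\ell:=\log n$ and $n$ is large. The letters $c,C$ denote positive constants depending only on $\cG$ and $\alpha$, which may change from line to line. The largest degree of $\cG$ is $\Delta\geq3$.

If $x\in V_n$ has type $u$, a path $g$ of $\cG$ starting at $u$ has a unique \textbf{lift} starting at $x$. We denote its endpoint by $xg$. Lifting preserves reducedness, and $x\mapsto xg$ is a bijection between two fibres. The process $(x\cX_t)$ is the RW on $\cG_n$, so that
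\begin{equation}\label{eq:proj}
P_n^t(x,y)=\sum_{g\in\cT_u:\ xg=y}p_t(g).
\end{equation}

\subsection{Revealing a random lift}
A \textbf{partial lift} $H$ is a subgraph of some $n$-lift, together with the types of its edges. We write $V(H)$ for its vertex set, and $\dP_H,\dE_H$ for probability and expectation given that the random lift contains $H$.

\begin{lemma}\label{lem:reveal}
Let $H$ be a partial lift with at most $N<n$ vertices, and let $y\in V(H)$. Let $e\in\E$ start at the type of $y$, and suppose that the lift of $e$ at $y$ is not in $H$. Then $\dP_H(ye=y')\leq1/(n-N)$ for every $y'\in V_n$.
\end{lemma}

\begin{proof}
Under $\dP_H$, the permutation $\mathfrak s_e$ is a uniform extension of a partial injection. So $ye$ is uniform among the vertices of its fibre that no edge of type $e$ enters in $H$. There are at least $n-N$ of them.
\end{proof}

When edges are revealed one at a time, we call a \textbf{coincidence} a newly revealed edge that ends at a vertex already known. As long as at most $N$ vertices are known, each new edge is a coincidence with conditional probability at most $N/(n-N)$.

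Let $r:=\lfloor\ell/(10\log\Delta)\rfloor$. Call a graph \textbf{sparse} if, for every $k\leq r$ and all vertices $y,y'$ (possibly equal), there are at most two reduced paths of length $k$ from $y$ to $y'$. Subgraphs of a sparse graph are sparse. Let $\cS$ be the event that $\cG_n$ is sparse.

\begin{lemma}\label{lem:sparse}
If $H$ is a sparse partial lift with at most $\ell^5$ vertices, then $\dP_H(\cS)\geq1-n^{-1/2}$. In particular, $\cS$ holds w.h.p.
\end{lemma}

\begin{proof}
We first note that attaching pendant trees to a sparse graph $H_0$ keeps it sparse. Let $y,y'$ have depths $i,i'$ in the trees rooted at $y_0,y_0'\in V(H_0)$. A reduced path of length $k$ from $y$ to $y'$ that uses an edge of $H_0$ is determined by a reduced path in $H_0$ from $y_0$ to $y'_0$, of length $k-i-i'\geq1$. At most one reduced path uses no edge of $H_0$, and its length is at most $i+i'$. This proves the claim. Since a point and a cycle are sparse, so is every connected graph with at most one cycle.

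Reveal all edges attached to vertices at distance less than $2r$ from $V(H)$. This involves $O(\ell^5n^{1/5})$ edges, so a coincidence occurs with probability $O(\ell^{10}n^{-3/5})$. If there is none, we obtain $H$ with pendant trees. This graph is sparse, and it contains every path of length at most $r$ that starts within distance $r$ of $V(H)$.

Next, fix $y\in V_n$. Starting again from $H$ and $y$ alone, reveal all edges attached to vertices at distance less than $r$ from $y$. There are $O(n^{1/10})$ of them, so two coincidences occur with probability $O(n^{-8/5})$. With probability $1-O(n^{-3/5})$, this happens for no $y$. In that case, if $y$ is at distance more than $r$ from $V(H)$, the paths of length at most $r$ from $y$ lie in a connected graph with at most one cycle.

The two estimates give the first statement. The second is the case of an empty $H$.
\end{proof}

\subsection{Positive reduced paths}
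An oriented edge is \textbf{positive} if its weight is, and a path is positive if all its letters are. For positive $e,e'$, write $e\to e'$ if $ee'$ is a reduced path. Let $K\subset\E$ be the set of positive oriented edges that lie on a directed cycle of the relation $\to$. A positive reduced path uses each letter outside $K$ at most once.

\begin{lemma}\label{lem:K}
The set $K$ is non-empty and strongly connected for $\to$.
\end{lemma}

\begin{proof}
By \ref{A2}, the fundamental group $\Gamma_u$ of $\cG$ at $u$ is free of rank at least $2$. We claim that it is generated by the positive closed paths. Choose positive paths $a_v$ from $u$ to $v$ and $b_v$ from $v$ to $u$, with $a_u$ empty. Every edge has a positive orientation, so $\Gamma_u$ is generated by the elements $a_vea_{v'}^{-1}$, where $e$ is positive and goes from $v$ to $v'$. The claim follows from $a_vea_{v'}^{-1}=(a_veb_{v'})(a_{v'}b_{v'})^{-1}$.

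Reduction only erases letters, so it preserves positivity. The cyclic reduction of a positive closed path that is non-trivial in $\Gamma_u$ shows that $K\neq\emptyset$.

Let $e,e'\in K$. Take cyclically reduced positive closed paths $\gamma,\gamma'$ containing them, based at $u,u'$, and a positive path $a$ from $u$ to $u'$. Consider the ends $\gamma^{-\infty}$ and $a\gamma'^{\infty}$ of $\cT_u$. The stabilizer of an end in $\Gamma_u$ is cyclic, so some positive closed path $b$ moves $\gamma^{-\infty}$. Replacing $a$ by $ba$ if necessary, we may assume that the two ends differ. Then the number of cancellations in $\gamma^ka\gamma'^k$ stays bounded as $k\to\infty$. For large $k$, the reduced form of this word is a positive path that contains $e$ and, later, $e'$.
\end{proof}

\section{Study of the universal cover}\label{sec:cover}

\subsection{Definitions and background}
The length $|g|$ of $g\in\cT_u$ is its \textbf{height}. The \textbf{cone} $\cT(g)$ is the set of vertices having $g$ as a prefix. For an oriented edge of $\cT$ with label $e$, let $T_e$ be the \textbf{passage time} of the RW from its initial vertex to its end vertex, and let $F_e:=\dP(T_e<\infty)$. Note that $F_e>0$ if and only if $e$ is positive. Since $\cT$ is a tree, the strong Markov property gives
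\begin{equation}\label{eq:additive}
S(e_1\cdots e_k)=-\sum_{i=1}^k\log F_{e_i}.
\end{equation}
In particular, the increments of $(S_t)$ are bounded.

Walks on such trees were analysed by Lalley \cite{Lal} and by Nagnibeda and Woess \cite{NW}. The link between the entropy and the Green distance is the subject of \cite{BHM}, and Green functions are applied to mixing times in \cite{BL}. The Markov description of the ray below comes from \cite{NW}. The cutting into excursions is used in \cite{CK} to prove a CLT without rate. We give full proofs, because we allow zero weights, leaves and $\alpha=0$ from the start. Aperiodicity is not used in this section.

\subsection{Transience and the ray to infinity}
Let $P_\cT$ be the transition kernel of the RW on $\cT$.

\begin{lemma}\label{lem:decay}
For all $g,g'\in\cT$ and $t\geq0$, we have $P_\cT^t(g,g')\leq Ce^{-ct}$. Consequently,
\begin{equation}\label{eq:Slinear}
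S(g)\geq c|g|-C.
\end{equation}
\end{lemma}

\begin{proof}
Give mass $\pi(v)$ to each vertex of label $v$. This measure $\tilde\pi$ is invariant, so $P_\cT$ is a contraction of $L^2(\tilde\pi)$, and
\[
\langle\varphi,(I-P_\cT)\varphi\rangle=\frac12\sum_{g,g'}\tilde\pi(g)P_\cT(g,g')(\varphi(g)-\varphi(g'))^2\geq c\sum_{g\sim g'}(\varphi(g)-\varphi(g'))^2 .
\]
A non-abelian free group acts freely on $\cT$ with finite quotient. Hence $\cT$ is non-amenable, and the last sum is at least $c\Vert\varphi\Vert^2$ (see \cite[Sections 10 and 12]{Woe}). With $Q:=(I+P_\cT)/2$, we get
\[
\Vert Q\varphi\Vert^2\leq\tfrac12\Vert\varphi\Vert^2+\tfrac12\langle\varphi,P_\cT\varphi\rangle\leq(1-c)\Vert\varphi\Vert^2 .
\]
Entry by entry, $Q^{2t}\geq4^{-t}\binom{2t}{t}P_\cT^t\geq P^t_\cT/(2t+1)$, which gives the first bound. For the second, use $e^{-S(g)}\leq\sum_{t\geq|g|}p_t(g)$.
\end{proof}

The walk is therefore transient. Its \textbf{ray} $\xi$ is the set of vertices $g$ such that $\cX_t\in\cT(g)$ for all large $t$. It is an infinite positive reduced path. If $g$ has last letter $e$, let $\beta_e$ be the probability that the RW started at $g$ eventually stays in $\cT(g)$. This depends only on $e$, and
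\begin{equation}\label{eq:ray}
\dP(g\in\xi)=e^{-S(g)}\beta_e .
\end{equation}
The ray contains letters of $K$, so $\beta_e>0$ for some $e\in K$. Since $\beta_e\geq F_{e'}\beta_{e'}$ when $e\to e'$, Lemma \ref{lem:K} gives $\beta_e>0$ for all $e\in K$.

In Section 3 of \cite{CK} one has $K=\E$. By \eqref{eq:ray}, the log-weight $W_t$ studied there is then within a constant of $S_t$. So our $h$ and $\sigma$ are the constants of Theorem 3 in that paper.

\begin{lemma}\label{lem:count}
For all $a\in\cT_u$ and $b\in\dR$, we have $\#\{g\in\cT(a):\ S(g)\leq b\}\leq Ce^{b-S(a)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:additive}, it suffices to treat $a=\circ$, for every $u$. For an integer $j\geq0$, let $U_j$ be the set of vertices $g$ with last letter in $K$ and $j\leq S(g)<j+1$. By \eqref{eq:additive} and \eqref{eq:Slinear}, the ray has at most $C$ vertices in $U_j$. Taking expectations and using \eqref{eq:ray}, we find $|U_j|\leq Ce^j$. Finally, a vertex with $S(g)\leq b$ is a positive path, so it is within distance $|\E|$ of a prefix that belongs to $\{\circ\}\cup\bigcup_{j\leq b}U_j$.
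\end{proof}

\subsection{Excursions}
We fix $e_*\in K$. \emph{If $\kappa=1$, we choose it so that $T_{e_*}$ takes at least two finite values.} Let us check that this is possible. If $\alpha>0$, any choice works. If $\alpha=0$, it suffices to find a two-way oriented edge $e\neq e_*$ with the same initial vertex as $e_*$, since the walk can then follow either $e_*$ or $ee^{-1}e_*$.
\begin{itemize}
\item If all edges are two-way, take $e'\to e_*$ in $K$, and $e=e'^{-1}$.
\item Otherwise, follow a positive path that starts at an endpoint of a two-way edge and contains a one-way edge. Let $e_*$ be its first one-way letter. Its initial vertex lies on a two-way edge. Moreover $e_*\in K$, because $e_*$ survives the cyclic reduction of any positive closed path containing it.
\end{itemize}
Let $\zeta_j$ be the $j$-th vertex of $\xi$ with last letter $e_*$. Let $\tau_j$ be the first time from which the walk stays in $\cT(\zeta_j)$ forever, so that $\cX_{\tau_j}=\zeta_j$. The \textbf{$j$-th excursion} is the sequence of moves (labels of edges, or holding steps) made between the times $\tau_j$ and $\tau_{j+1}$.

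\begin{proposition}\label{prop:renewal}
All the $\tau_j$ are a.s.\ finite. The excursions are i.i.d.\ and independent of $(\cX_t)_{t\leq\tau_1}$, and their law does not depend on $u$. Moreover, $\dP(\tau_2>t)\leq Ce^{-ct}$.
\end{proposition}

\begin{proof}
By \eqref{eq:additive} and \eqref{eq:ray}, the letters of $\xi$ form a Markov chain on $\{e:\ w(e)\beta_e>0\}$. The transition $e\to e'$ has probability $F_{e'}\beta_{e'}/\beta_e$. Every infinite trajectory of this finite chain meets $K$, so by Lemma \ref{lem:K}, $e_*$ is accessible from every state. Hence all the $\zeta_j$ exist, and $|\zeta_2|$ has an exponential tail. For small $c_1>0$, Lemma \ref{lem:decay} now gives
\[
\dP(\tau_2>t)\leq\dP(|\zeta_2|>c_1t)+\sum_{s>t}\dP(|\cX_s|\leq c_1t)\leq Ce^{-ct}.
\]
Consider a finite trajectory, of duration $s$, whose last move goes up an edge of label $e_*$ to a vertex $g$ having exactly $j$ letters $e_*$. It equals $(\cX_t)_{t\leq\tau_j}$ if and only if the walk follows it until time $s$ and never leaves $\cT(g)$ afterwards. By the Markov property, the moves after $\tau_j$ are independent of the past. They are distributed as those of a RW started at the end of an edge of label $e_*$ and conditioned to stay in the cone of that edge. The $j$-th excursion is a function of these moves, the same function for all $j$. The result follows.
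\end{proof}

Put $\widetilde\tau:=\tau_2-\tau_1$ and $\widetilde S:=S_{\tau_2}-S_{\tau_1}$, and define
\begin{equation}\label{eq:hsigma}
h:=\frac{\dE\widetilde S}{\dE\widetilde\tau},\qquad\sigma^2:=\frac{\dE[(\widetilde S-h\widetilde\tau)^2]}{\dE\widetilde\tau}.
\end{equation}
By \eqref{eq:Slinear} we have $S_{\tau_j}\geq cj-C$, so the law of large numbers gives $h>0$.

\begin{lemma}\label{lem:local}
Suppose that $\kappa=1$. For each $t\geq1$, there is a set $\cR_t\subset\cT_u$ such that
\[
\dP(\cX_t\notin\cR_t)\leq Ce^{-ct}\qquad\text{and}\qquad p_t(g)\leq Ct^{-1/2}e^{-S(g)}\quad\text{for all }g\in\cR_t .
\]
\end{lemma}

\begin{proof}
Let $j:=\lceil t/(2\dE\widetilde\tau)\rceil$, and let $\cR_t$ be the set of positive $g$ with at least $j$ letters $e_*$. If $\cX_t\notin\cR_t$, then $\tau_j>t$. So the first estimate follows from Proposition \ref{prop:renewal} and Chernoff's bound.

Let $T_g$ be the hitting time of $g\in\cR_t$. Given that it is finite, $T_g$ is a sum of independent passage times, one for each letter of $g$. At least $j$ of them have the law of $T_{e_*}$ given $T_{e_*}<\infty$, which is not a point mass. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}, the atoms of the $j$-th convolution power of such a law are $O(j^{-1/2})$. Thus $\dP(T_g=s)\leq Ct^{-1/2}e^{-S(g)}$ for all $s$. We conclude with the identity $p_t(g)=\sum_{s\leq t}\dP(T_g=s)P_\cT^{t-s}(g,g)$ and Lemma \ref{lem:decay}.
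\end{proof}

If $\kappa=0$, every positive path is reduced and the walk goes up at each step. In that case,
\begin{equation}\label{eq:directed}
F_e=w(e)\qquad\text{and}\qquad p_t(g)=e^{-S(g)}\one_{\{|g|=t\}}.
\end{equation}

\subsection{The Berry--Esseen bound}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Let $Y_t:=S_t-ht$ and $\widetilde Y:=\widetilde S-h\widetilde\tau$.

(i) We follow the quasi-powers method of Hwang \cite{Hwa}. Set
\begin{align*}
A_0(z,\theta)&:=\dE\sum_{t<\tau_1}z^te^{i\theta Y_t},&B_0(z,\theta)&:=\dE\big[z^{\tau_1}e^{i\theta Y_{\tau_1}}\big],\\
A(z,\theta)&:=\dE\sum_{\tau_1\leq t<\tau_2}z^{t-\tau_1}e^{i\theta(Y_t-Y_{\tau_1})},&B(z,\theta)&:=\dE\big[z^{\widetilde\tau}e^{i\theta\widetilde Y}\big].
\end{align*}
The increments of $Y$ are bounded and $\tau_2$ has an exponential tail. So these functions are holomorphic for $|z|<1+c$ and $|\theta|<c$. By Proposition \ref{prop:renewal}, for small $|z|$,
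\begin{equation}\label{eq:gf}
\sum_{t\geq0}z^t\,\dE e^{i\theta Y_t}=A_0+\frac{B_0A}{1-B}.
\end{equation}
Let $q$ be the greatest common divisor of the values of $\widetilde\tau$. Then $B$ depends on $z$ only through $z^q$. The zeros of $1-B(\cdot,0)$ in the closed unit disc are the $q$-th roots of unity, and they are simple because $\dE\widetilde\tau>0$. Choose $R\in(1,1+c)$ such that there is no other zero in $|z|\leq R$.

By Rouch\'e's theorem and the implicit function theorem, there are $\theta_0>0$ and a holomorphic function $\psi$, with $\psi(0)=0$, such that the following holds for $|\theta|\leq\theta_0$. The zeros of $1-B(\cdot,\theta)$ in $|z|\leq R$ are simple, stay away from the circle $|z|=R$, and are the products of $e^{\psi(\theta)}$ with the $q$-th roots of unity. Differentiating $\dE\exp(\psi(\theta)\widetilde\tau+i\theta\widetilde Y)=1$ twice at $0$ gives
\[
\psi(\theta)=\sigma^2\theta^2/2+O(|\theta|^3).
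\]
Apply Cauchy's formula to \eqref{eq:gf} and push the contour to $|z|=R$. This yields
\[
\dE e^{i\theta Y_t}=a_t(\theta)e^{-t\psi(\theta)}+\rho_t(\theta),
\]
where $a_t$ and $\rho_t$ are holomorphic, $a_t$ depends only on $t$ modulo $q$, and $|\rho_t|\leq CR^{-t}$. Take $\theta=0$ and let $t\to\infty$ in a residue class. We find $a_t(0)=1$, and hence $\rho_t(0)=0$, for all $t$. So $a_t(\theta)=1+O(|\theta|)$, and $|\rho_t(\theta)|\leq C|\theta|R^{-t}$ by Schwarz's lemma. After decreasing $\theta_0$, we have for real $|\theta|\leq\theta_0$,
\[
\big|\dE e^{i\theta Y_t}-e^{-t\sigma^2\theta^2/2}\big|\leq C(|\theta|+t|\theta|^3)e^{-t\sigma^2\theta^2/4}+C|\theta|R^{-t}.
\]
By Esseen's smoothing inequality \cite[Chapter V]{Pet}, the distribution functions of $Y_t$ and $\mathcal N(0,\sigma^2t)$ differ by at most
\[
C\int_{-\theta_0}^{\theta_0}\big|\dE e^{i\theta Y_t}-e^{-t\sigma^2\theta^2/2}\big|\frac{d\theta}{|\theta|}+\frac{C}{\theta_0\sigma\sqrt t}=O(t^{-1/2}).
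\]

(ii) If $\sigma=0$, then $\widetilde Y=0$ a.s. Hence $|Y_t|\leq C\tau_1+C\max_{1\leq j\leq t}(\tau_{j+1}-\tau_j)$, and $\dP(|Y_t|\leq t^{1/4})\to1$. If we had $\kappa=1$, Lemmas \ref{lem:count} and \ref{lem:local} would give $\dP(b\leq S_t\leq b+1)\leq Ct^{-1/2}$ for all $b$, a contradiction. So $\kappa=0$.

A positive path that starts at the end vertex of $e_*$ and has last letter $e_*$ is then a concatenation of possible excursions. Its Green length is therefore exactly $h$ times its length. By irreducibility, any positive path can be brought to this form by adding a bounded number of letters at both ends. This gives $|S_t-ht|\leq C$.
\end{proof}

The next statement splits $p_t$ into a heavy part with small support and a light part with small $L^2$ norm. The decay of this norm along cones will take care of the cycles of $\cG_n$.

\begin{corollary}[\textbf{Truncation}]\label{cor:trunc}
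Suppose that $\sigma>0$, and let $t\geq1$ and $b\in\dR$.
\begin{enumerate}[label=(\roman*)]
\item The set $U:=\{g:\ p_t(g)>0,\ S(g)\leq b\}$ has at most $Ce^bt^{(\kappa-1)/2}$ elements.
\item There is a function $0\leq f\leq p_t$ with $\big|1-\Vert f\Vert_1-\dP(S_t\leq b)\big|\leq Ce^{-ct}$ and
\[
\sum_{g\in\cT(a)}f(g)^2\leq Ce^{-b}\,t^{-(\kappa+1)/2}\,e^{-c|a|}\qquad\text{for all }a\in\cT_u .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that $\kappa=1$. Then (i) is Lemma \ref{lem:count}. Let $f$ be the restriction of $p_t$ to $\cR_t\cap\{S>b\}$. Lemma \ref{lem:local} gives the estimate on $\Vert f\Vert_1$. Together with Lemma \ref{lem:count}, it also gives
\[
\sum_{g\in\cT(a)}f(g)^2\leq\frac Ct\sum_{j\geq0}e^{-2(b+j)}e^{b+j+1-S(a)}\leq\frac Cte^{-b-S(a)}.
\]
We conclude by \eqref{eq:Slinear}.

Suppose now that $\kappa=0$. By Theorem \ref{thm:BE}, for any root and any $s\geq0$, the variable $S_s$ lies in a given interval of length $1$ with probability at most $C/\sqrt{s+1}$. With \eqref{eq:directed}, this gives $|U|=\dE[e^{S_t};S_t\leq b]\leq Ce^b/\sqrt t$. Let $f$ be the restriction of $p_t$ to $\{S>b\}$. It vanishes on $\cT(a)$ if $|a|>t$. If $k:=|a|\leq t$, the Markov property at time $k$ gives
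\[
\sum_{g\in\cT(a)}f(g)^2=\dE\big[e^{-S_t};\ S_t>b,\ \cX_k=a\big]\leq\frac{Ce^{-b-S(a)}}{\sqrt{t-k+1}} .
\]
We conclude by \eqref{eq:Slinear} and the inequality $(k+1)(t-k+1)\geq t$.
\end{proof}

\section{Proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:main}}\label{sec:proofs}
When $\sigma>0$, we write
\[
L:=ht_n=\ell-\tfrac\kappa2\log\ell,\qquad\lambda_t:=(t-t_n)/\omega_n .
\]
We claim that, uniformly for $\lambda_t^2\leq\log\ell$ and $0\leq b\leq\lambda_t^2$,
\begin{equation}\label{eq:gauss}
\dP(S_t\leq L+b)=\Phi(\lambda_t)+O(\ell^{-1/2}).
\end{equation}
Indeed, $ht/\ell=1+O((1+|\lambda_t|)\ell^{-1/2})$, so that
\[
\frac{ht-L-b}{\sigma\sqrt t}=\lambda_t\sqrt{\frac{\ell}{ht}}-\frac b{\sigma\sqrt t}=\lambda_t+O\big((1+\lambda_t^2)\ell^{-1/2}\big).
\]
The claim follows from Theorem \ref{thm:BE}, because $(1+\lambda^2)\sup_{|s-\lambda|\leq1}|\Phi'(s)|$ is bounded.

For a constant $C_*\geq2$, to be fixed later, consider the interval of integers
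\[
J_n:=\{t:\ C_*\ell^{-1/2}\leq\Phi(\lambda_t)\leq1-C_*\ell^{-1/2}\}.
\]
Since $\Phi(|\lambda|)\leq e^{-\lambda^2/2}$, we have $\lambda_t^2\leq\log\ell$ on $J_n$. In particular, every $t\in J_n$ satisfies
\begin{equation}\label{eq:range}
\ell/(2h)\leq t\leq2\ell/h .
\end{equation}
Changing $t$ by a bounded amount changes $\Phi(\lambda_t)$ by $O(\ell^{-1/2})$. So $\Phi(\lambda_t)$ is within $O(\ell^{-1/2})$ of $1$ and of $0$ at the two ends of $J_n$. As $d_x$ is monotone with values in $[0,1]$, \emph{it suffices to prove each of the two bounds in \eqref{eq:profile} on $J_n$, or on a bounded translate of $J_n$.}

Finally, \eqref{eq:profile} implies \eqref{eq:tmix}, because $\Phi^{-1}$ is Lipschitz near $\varepsilon$ and $\omega_n=O(\sqrt\ell)$. So does \eqref{eq:flat}. In both cases, the lower bound on $t_x(\varepsilon)$ uses only the lower bound on $d_x$.

\subsection{The lower bound: proof of Proposition \ref{prop:lower}}
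We use the counting argument of \cite{CK}, with the sharper input of Section \ref{sec:cover}. Take any lift, a vertex $x$ of type $u$, and a finite set $U\subset\cT_u$. Since $\pi_n\leq1/n$, testing on $\{xg:g\in U\}$ gives
\[
d_x(t)\geq\dP(\cX_t\in U)-|U|/n .
\]
If $\sigma>0$ and $t\in J_n$, take the set $U$ of Corollary \ref{cor:trunc} with $b=L$. Then $|U|/n\leq C\ell^{-1/2}$, and \eqref{eq:gauss} yields $d_x(t)\geq\Phi(\lambda_t)-C\ell^{-1/2}$.

If $\sigma=0$, let $U$ be the support of $p_t$. By Theorem \ref{thm:BE}(ii) and \eqref{eq:directed}, $|U|\leq Ce^{ht}$. Since $n=e^{ht_n}$, this is the lower bound in \eqref{eq:flat}.\qed

\subsection{The upper bound: proof of Theorem \ref{thm:main}}
In steps a) and b), we fix a vertex $x\in V_n$ of type $u$, a time $t$ satisfying \eqref{eq:range}, and a deterministic function $f$ on $\cT_u$ such that
\begin{equation}\label{eq:hyp}
0\leq f\leq p_t\qquad\text{and}\qquad\sum_{g\in\cT(a)}f(g)^2\leq De^{-\eta|a|}\quad\text{for all }a\in\cT_u .
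\end{equation}
Here $D>0$ is arbitrary. The number $\eta>0$ is fixed, and the constants may depend on it. The image of $f$ in the random lift is the measure
\[
\mu(y):=\sum_{g:\ xg=y}f(g),\qquad y\in V_n .
\]
By \eqref{eq:proj}, $\mu\leq P_n^t(x,\cdot)$.

\subsubsection*{a) Collisions in a partly revealed lift}
Suppose for now that all vertices in the support of $f$ have the same label, and let
\[
Z:=\sum_y\mu(y)^2=\sum_{g,g'}f(g)f(g')\one_{\{xg=xg'\}} .
\]

\begin{proposition}\label{prop:pair}
For every partial lift $H$ that contains $x$ and has at most $\ell^5$ vertices,
\[
\dE_H[Z\one_\cS]\leq\Lambda\,\dP_H(\cS),\qquad\text{where }\Lambda:=\frac{\Vert f\Vert_1^2+\ell^{-1}}{n}+CD .
\]
\end{proposition}

\begin{proof}
We may assume that $H$ is sparse, since otherwise both sides vanish. Let $N:=2\ell^5$, which bounds the number of vertices of $H$ together with two paths of length at most $t$. All paths below are lifted from $x$.

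Say that a reduced path \textbf{stays in $H$} if its lift uses only edges of $H$. This depends on $H$ alone. Say that it is \textbf{clean} if its lift first follows edges of $H$ (possibly none), and then visits only pairwise distinct vertices outside $V(H)$ (possibly none). Prefixes of a clean path are clean.

For $g,g'$ in the support of $f$, write $g=as$ and $g'=a's$, where $s$ is their longest common suffix. Then $xg=xg'$ if and only if $xa=xa'$. Call the pair \textbf{internal} if both $a$ and $a'$ stay in $H$. Each pair belongs to at least one of the following three classes.

\medskip\noindent
\emph{1. Pairs with a path that is not clean.} Reveal the lift of $g$, starting from its first edge outside $H$. As $g$ is reduced, every step that reaches a new vertex is followed by an unrevealed edge. So $g$ is clean unless a coincidence occurs, and
\[
\dP_H(g\text{ is not clean})\leq tN/(n-N).
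\]
Let $k:=\min(t,r)\geq c\ell$. On $\cS$, by \eqref{eq:proj} and Lemma \ref{lem:decay}, all entries of $P_n^k$ are at most $2(k+1)Ce^{-ck}$. Hence all entries of $P_n^t=P_n^{t-k}P_n^k$ are at most $n^{-c}$, and so is $\mu$. The contribution of this class to $\dE_H[Z\one_\cS]$ is thus at most
\[
2\sum_gf(g)\,\dE_H\big[\one_{\{g\text{ is not clean}\}}\,\mu(xg)\one_\cS\big]\leq\frac{2tNn^{-c}}{n-N}.
\]

\noindent
\emph{2. Clean pairs that are not internal.} Fix a pair that is not internal. Suppose that $g$ and $g'$ are clean and that $xa=xa'=:y$. One of $a,a'$ leaves $H$, so $y\notin V(H)$. Hence both leave $H$, and each of them visits $y$ only at its last step. In particular, both are non-empty. Their last letters $e,e'$ differ, by the maximality of $s$.

Let $H'$ be the union of $H$, the lift of $a$, and the lift of $a'$ without its last step. The only oriented edge of $H'$ that enters $y$ has type $e$. So the last step of $a'$, which enters $y$ with type $e'$, is not in $H'$.

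The event under consideration therefore requires that this step is unrevealed in $H'$, and that it ends at the vertex $xa$, which is determined by $H'$. By Lemma \ref{lem:reveal}, applied conditionally on $H'$, its probability is at most $1/(n-N)$. This class contributes at most $\Vert f\Vert_1^2/(n-N)$.

\medskip\noindent
\emph{3. Internal pairs.} If the pair is internal and $xa=xa'$, then $\gamma:=aa'^{-1}$ is a reduced path whose lift is closed and lies in $H$. Moreover, $g$ is the reduced form of $\gamma g'$, which we denote by $\gamma\cdot g'$. So this class contributes at most
\[
\sum_\gamma\sum_{g'}f(\gamma\cdot g')f(g'),
\]
where $\gamma$ runs over the reduced paths, including the empty one, whose lift is closed and lies in $H$.

Fix such a $\gamma$, of length $k$. If $j$ letters of $\gamma$ cancel in $\gamma g'$, then $g'$ starts with the first $j$ letters of $\gamma^{-1}$, and $\gamma\cdot g'$ starts with the first $k-j$ letters of $\gamma$. Let $\gamma_+$ and $\gamma_-$ be the prefixes of length $\lceil k/2\rceil$ of $\gamma$ and $\gamma^{-1}$. Then $\gamma\cdot g'\in\cT(\gamma_+)$ or $g'\in\cT(\gamma_-)$. The map $g'\mapsto\gamma\cdot g'$ is a bijection of $\cT_u$, so Cauchy--Schwarz and \eqref{eq:hyp} give
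\[
\sum_{g'}f(\gamma\cdot g')f(g')\leq\Vert f\Vert_2\big(\Vert f\one_{\cT(\gamma_+)}\Vert_2+\Vert f\one_{\cT(\gamma_-)}\Vert_2\big)\leq2De^{-\eta k/4}.
\]
To count the paths $\gamma$ of length $k\geq1$, cut the lift into $\lceil k/r\rceil$ pieces of prescribed lengths at most $r$. There are at most $N$ choices for each cut point. As $H$ is sparse, there are then at most two choices for each piece. This leaves at most $2(2N)^{k/r}$ paths. Since $(2N)^{1/r}\to1$, the class contributes at most
\[
4D\sum_{k\geq0}(2N)^{k/r}e^{-\eta k/4}\leq CD .
\]

Adding the three contributions, we obtain
\[
\dE_H[Z\one_\cS]\leq\frac{\Vert f\Vert_1^2+2tNn^{-c}}{n-N}+CD .
\]
It remains to use $\Vert f\Vert_1\leq1$ and the bound $\dP_H(\cS)\geq1-n^{-1/2}$ of Lemma \ref{lem:sparse}.
\end{proof}

\subsubsection*{b) All starting points at once}
We now drop the restriction on the labels. For a signed measure $\nu$ on $V_n$, let $\overline\nu$ be obtained by averaging $\nu$ over each fibre, and let $\Vert\nu\Vert_*^2:=\sum_y\nu(y)^2/\pi_n(y)$.

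\begin{proposition}\label{prop:L2}
Under \eqref{eq:range} and \eqref{eq:hyp},
\[
\dP\Big(\cS\cap\big\{\Vert\mu-\overline\mu\Vert_*^2>C(nD+\ell^{-1})\big\}\Big)\leq|V|\,e^{-\ell^2/2}.
\]
\end{proposition}

\begin{proof}
The restriction of $f$ to a label $v$ still satisfies \eqref{eq:hyp}, and $\Vert\cdot\Vert_*^2$ is additive over the fibres. So it suffices to treat such a restriction, with failure probability $e^{-\ell^2/2}$. In that case,
\begin{equation}\label{eq:variance}
\Vert\mu-\overline\mu\Vert_*^2=\big(nZ-\Vert f\Vert_1^2\big)/\pi(v).
\end{equation}
Let $m:=\lceil\ell^3\rceil$ and $0\leq j<m$. Fix $g_1,g_1',\dots,g_j,g_j'$ in the support of $f$. Let $\mathbf H$ be the random union of $x$ and the lifts of these paths from $x$. It has at most $1+2mt\leq\ell^5$ vertices, and it determines the event $I:=\{xg_i=xg_i'\text{ for all }i\leq j\}$. For each possible value $H$, the event $\{\mathbf H=H\}$ is exactly the event that $\cG_n$ contains $H$. Proposition \ref{prop:pair} thus gives
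\[
\dE[\one_IZ\one_\cS]\leq\Lambda\,\dE[\one_I\one_\cS].
\]
Multiplying by $\prod_if(g_i)f(g_i')$ and summing, we get $\dE[Z^{j+1}\one_\cS]\leq\Lambda\dE[Z^j\one_\cS]$. Hence $\dE[Z^m\one_\cS]\leq\Lambda^m$, and by Markov's inequality,
\[
\dP\big(\cS\cap\{Z>(1+\ell^{-1})\Lambda\}\big)\leq(1+\ell^{-1})^{-m}\leq e^{-\ell^2/2}.
\]
Since $n(1+\ell^{-1})\Lambda\leq\Vert f\Vert_1^2+C(nD+\ell^{-1})$, the result follows from \eqref{eq:variance}.
\end{proof}

\subsubsection*{c) Back to total variation}
By \ref{A1}, we can fix $k_0$ such that $P_\cG^{k_0}(u,v)\geq\pi(v)/2$ for all $u,v\in V$.

\begin{lemma}\label{lem:onesided}
Consider any $n$-lift, a vertex $x$, and a time $t$ satisfying \eqref{eq:range}. If $0\leq\mu\leq P_n^t(x,\cdot)$ and $\delta:=1-\mu(V_n)\geq\ell^{-1}$, then
\[
d_x(t+k_0)\leq\delta+\delta^{-1}\Vert\mu-\overline\mu\Vert_*^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu:=\mu P_n^{k_0}$. Averaging over fibres commutes with $P_n$, and $P_n$ contracts $\Vert\cdot\Vert_*$ because $\pi_n$ is invariant. So $\Vert\nu-\overline\nu\Vert_*\leq\Vert\mu-\overline\mu\Vert_*$.

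The measure $P_n^t(x,\cdot)-\mu$ has mass $\delta$. After $k_0$ steps, it gives at least $\delta\pi(v)/2$ to the fibre of $v$. Moreover, $P_\cG^{t+k_0}(u,v)\leq(1+\delta/4)\pi(v)$ for large $n$, since the base chain converges exponentially fast. Hence $\overline\nu\leq(1-\delta/4)\pi_n$.

For $s\in\dR$ and $s'>0$ we have $(s-s')_+\leq s^2/(4s')$. Therefore, pointwise,
\[
(\nu-\pi_n)_+\leq\big(\nu-\overline\nu-\delta\pi_n/4\big)_+\leq\frac{(\nu-\overline\nu)^2}{\delta\pi_n}.
\]
Finally, $\nu\leq P_n^{t+k_0}(x,\cdot)$, so that
\[
d_x(t+k_0)\leq\sum_y(\pi_n(y)-\nu(y))_+=\delta+\sum_y(\nu(y)-\pi_n(y))_+\leq\delta+\delta^{-1}\Vert\nu-\overline\nu\Vert_*^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the upper bounds on $d_x$ remain. Suppose first that $\sigma>0$. For each $u\in V$ and each $t$ with $\lambda_t^2\leq\log\ell$, take the function $f$ of Corollary \ref{cor:trunc} with $b=L+\lambda_t^2$. It satisfies \eqref{eq:hyp} with a constant $\eta$ and with
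\[
nD=Ce^{-\lambda_t^2}\ell^{-1/2}.
\]
By \eqref{eq:gauss}, its missing mass is $\delta=1-\Vert f\Vert_1=\Phi(\lambda_t)+O(\ell^{-1/2})$. We fix $C_*$ so large that $\delta\geq\Phi(\lambda_t)/2$ on $J_n$. As $\Phi(\lambda)\geq ce^{-\lambda^2}$ for all $\lambda$, we then have
\[
\delta\geq\max\big(ce^{-\lambda_t^2},\ \ell^{-1/2}\big)\qquad\text{for }t\in J_n .
\]
There are $O(n\ell)$ pairs $(x,t)\in V_n\times J_n$. By Lemma \ref{lem:sparse} and Proposition \ref{prop:L2}, w.h.p.\ all of them satisfy
\[
\Vert\mu-\overline\mu\Vert_*^2\leq C\big(e^{-\lambda_t^2}\ell^{-1/2}+\ell^{-1}\big)\leq C\delta\,\ell^{-1/2}.
\]
Lemma \ref{lem:onesided} then gives $d_x(t+k_0)\leq\Phi(\lambda_{t+k_0})+C\ell^{-1/2}$ for all these pairs. This proves \eqref{eq:profile}.

Suppose now that $\sigma=0$, so that $t_n=\ell/h$. The upper bound in \eqref{eq:flat} is trivial for $t<t_n$, and by monotonicity we may assume that $t\leq2t_n$. Take $f=p_t$. By Theorem \ref{thm:BE}(ii) and \eqref{eq:directed}, we have $\sum_{g\in\cT(a)}f(g)^2\leq Ce^{-ht}e^{-S(a)}$. In view of \eqref{eq:Slinear}, condition \eqref{eq:hyp} holds with $D=Ce^{-ht}$. By Cauchy--Schwarz and the same union bound, w.h.p., for all $x$ and all such $t$,
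\[
d_x(t)\leq\tfrac12\Vert\mu-\overline\mu\Vert_*+\max_u\Vert P_\cG^t(u,\cdot)-\pi\Vert_{TV}\leq C\sqrt{ne^{-ht}}+C\ell^{-1/2}.\qedhere
\]
\end{proof}

\section{Relaxing the assumptions}\label{sec:relax}

\subsection{Periodic base graphs}
Suppose that $P_\cG$ is irreducible with period $q\geq2$. Given $x$, let $\pi_n^{(t)}$ be $\pi_n$ conditioned on the fibres of the cyclic class that the base chain occupies at time $t$. \emph{Theorem \ref{thm:main} and Proposition \ref{prop:lower} hold for $d_x(t):=\Vert P_n^t(x,\cdot)-\pi_n^{(t)}\Vert_{TV}$.}

Indeed, this function is non-increasing because $\pi_n^{(t)}P_n=\pi_n^{(t+1)}$, and the lower bound only needs $\pi_n^{(t)}\leq1/n$. Aperiodicity was used in step c) alone. There, we take for $k_0$ a multiple of $q$ such that $P_\cG^{k_0}(u,v)\geq q\pi(v)/2$ whenever $u$ and $v$ are in the same class. All the measures in that step are carried by the support of $\pi_n^{(t)}$, where $\pi_n^{(t)}=q\pi_n$. The base chain converges exponentially fast along each residue class modulo $q$. So the same proofs apply, with $\pi_n^{(t)}$ in place of $\pi_n$.

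\subsection{Odd degrees and the uniform model}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
For even $d$, Theorem \ref{thm:main} gives the expansion for the multigraph generated by $d/2$ independent uniform permutations, with the constants of Section \ref{sec:examples}.

For odd $d$ and even $n$, consider the union of $d$ independent uniform perfect matchings. We view it as a lift of a single vertex carrying $d$ letters $e=e^{-1}$ of weight $1/d$. Reduced words still correspond to reduced paths of the lift, and $\cT$ is the $d$-regular tree. Lemma \ref{lem:reveal} holds, since $ye$ is uniform on a set that contains all vertices outside $V(H)$. Lemma \ref{lem:K} holds, since $e\to e'$ for all $e\neq e'$. The tree $\cT$ is non-amenable. These are the only places where the law of the permutations and \ref{A2} were used, so the expansion holds in this model too.

Each of the two models is simple with probability bounded away from $0$, and is contiguous to $G_n(d)$ when conditioned on being simple. See \cite{GJKW} for permutations ($d\geq4$) and \cite[Section 4]{Wor} for matchings ($d\geq3$). So a graph property that holds w.h.p.\ in them holds w.h.p.\ in $G_n(d)$. This applies to \eqref{eq:tmix}, whose constant $C_\varepsilon$ is deterministic.
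\end{proof}

\section{Appendix: computing $h$ and $\sigma$}
Let $F_e(z):=\dE[z^{T_e};T_e<\infty]$. By Lemma \ref{lem:decay}, these series converge beyond $z=1$. As in \cite{NW}, conditioning on the first move gives the algebraic system
\[
F_e(z)=\alpha zF_e(z)+(1-\alpha)z\Big(w(e)+\sum_{e'}w(e')F_{e'^{-1}}(z)F_e(z)\Big),
\]
where $e'$ runs over the oriented edges other than $e$ with the same initial vertex. For small real $a,b$, define a matrix indexed by $K$:
\[
M_{a,b}(e,e'):=\one_{\{e\to e'\}}\,F_{e'}(\exp(-a))\,F_{e'}(1)^{-b}.
\]

\begin{proposition}
For small $b$, there is a unique small $a=a(b)$ such that $M_{a,b}$ has spectral radius $1$. We have $h=a'(0)$ and $\sigma^2=a''(0)$.
\end{proposition}

\begin{proof}
Let $\tau_j'\leq\tau_j$ be the time of the first visit to $\zeta_j$. By the strong Markov property, the probability of given values of $(\zeta_i,\tau_i')_{i\leq j}$ is $\beta_{e_*}$ times a product of $j$ first-passage probabilities. So the pairs $(\tau'_{j+1}-\tau'_j,\ S(\zeta_{j+1})-S(\zeta_j))$ are i.i.d. If $(\tau',S')$ is one of them, $\dE\exp(-a\tau'+bS')$ is the total $M_{a,b}$-weight of the first-return loops at $e_*$. The matrix is irreducible by Lemma \ref{lem:K}, so this weight is $1$ exactly when its spectral radius is $1$. The implicit function theorem now gives $a(b)$, with
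\[
a'(0)=\frac{\dE S'}{\dE\tau'},\qquad a''(0)=\frac{\dE[(S'-a'(0)\tau')^2]}{\dE\tau'} .
\]
By the strong Markov property again, the law of $\tau_j-\tau_j'$ does not depend on $j$. Hence $(\tau_j,S(\zeta_j))$ and $(\tau'_j,S(\zeta_j))$ obey the same law of large numbers and the same CLT. The two expressions above therefore agree with \eqref{eq:hsigma}.
\end{proof}

\end{document}
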